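\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hd}{\hat{\partial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
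\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Relativistic $p$-branes in terms of matrices]{On the motion of relativistic $p$-branes\\ in terms of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that relativistic branes of every dimension $p\geq3$ are large $N$
limits of a system of finitely many $N\times N$ matrices. The Hamiltonian is a
$U(N)$-invariant polynomial that depends neither on the brane nor on its
topology. Its classical and semiclassical solutions follow any closed oriented
brane for as long as the brane stays smooth and embedded.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A closed manifold $\Sigma$ that sweeps out a submanifold of vanishing
mean curvature in Minkowski space has infinitely many degrees of freedom, and
one would like to know whether its motion can be recovered from finitely many
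matrices. For surfaces there is a well-known recipe. In the light-cone gauge the
potential energy is a sum of squares of Poisson brackets, and Goldstone and
Hoppe replaced functions by matrices and brackets by commutators \cite{Hop82}.
Their model makes no reference to the genus, and it underlies the quantum theory
of membranes \cite{dWHN}.

When $\Sigma$ has dimension $p$ and carries a volume form $\rho$, the Poisson
bracket gives way to the Nambu bracket \cite{Nam}, defined by
$\{f_1,\ldots,f_p\}\rho=df_1\wedge\cdots\wedge df_p$, and the light-cone energy
of the resulting $p$-brane is
\begin{align}\label{eq:introH}
\frac12\int_\Sigma\Big(|\dot x|^2+\sum_{j_1<\cdots<j_p}\{x^{j_1},\ldots,x^{j_p}\}^2\Big)\rho .
\end{align}
With matrix regularizations in mind, Arnlind, Hoppe and Huisken expressed the
geometry of submanifolds of any dimension through these brackets \cite{AHH10},
and carried the formulas over to matrices in the case of surfaces \cite{AHH12}.

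For $p>2$, finding a matrix version of (\ref{eq:introH}) is an old problem. Hoppe
\cite{Hop96} proposed to replace the Nambu bracket by a finite-dimensional
$p$-linear bracket, constructed such brackets for tori, and found that the
symmetry under volume preserving diffeomorphisms does not survive. The
antisymmetrized matrix product has been advocated as a substitute in \cite{CZ}
and, with an auxiliary matrix for $p=3$, in \cite{SJ}. Ashwinkumar, Schmidt and
Tan \cite{AST} showed that it approximates the Nambu bracket of a torus. The
recent five-brane models \cite{ABR,Mon} keep only the lowest harmonics on a
sphere. These works concern brackets, actions or special solutions, and we know
of no earlier theorem that derives the general motion of a $p$-brane, $p>2$,
from matrices. Two things stand in the way. Antisymmetrized products have no
Leibniz rule and give no control of ordinary commutators. Moreover, the usual
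regularizations need a symplectic form, which excludes $S^4$ and all manifolds
of odd dimension.

We consider the Hamiltonian
\begin{align*}
H=\frac1{2N}\operatorname{Tr}\Big(\sum_j(P^j)^2+\sum_I(\Theta^I)^2\Big)+\hbar^2R(X),
\end{align*}
where the $\Theta^I$ are the normalized antisymmetrized products of
$2\lceil p/2\rceil$ of the matrices $X^j$, the parameter $\hbar$ sets the size
of their commutators, and $R$ is an explicit polynomial in single and double
commutators (Definition \ref{def:model}). For odd $p$ there is one auxiliary
matrix. Our main result, cp. Theorem \ref{thm:main} and Theorem \ref{thm:data},
is the following.

\smallskip
\emph{Let $p\geq3$, and take any closed oriented $p$-brane that is smooth and
embedded for $0\leq t\leq T$. There are initial data, satisfying the Gauss
constraint, whose energy and whose distributions of mass, momentum and tangent
$p$-vectors converge to those of the brane as $N\to\infty$ and $\hbar\to0$. For
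all data that converge in this sense, the solutions converge to the brane at
every time in $[0,T]$. The same holds for the Schr\"odinger equation of $H$,
with Planck's constant tending to zero as a power of $\hbar$ and $1/N$.}
\smallskip

The proof uses the relative energy method \cite{Daf}, with Jacobian minors
treated as independent variables as in \cite{DST,Bre,Dua}, and with the tangent
field of the brane extended to the ambient space as in \cite{JS}. For the
Schr\"odinger equation it is used as in \cite{LZ}. The new ingredient is a pair
of chain rules for the antisymmetrized product. They hold for arbitrary matrices,
uniformly in $N$, and their errors are paid for exactly by $\hbar^2R$. To reach
every topology we combine the fuzzy torus with White's observation \cite{Whi}
that in dimension at least three the topology of a domain can be hidden in a set
of zero volume.

The term $\hbar^2R$ vanishes in the limit, but we need it; without it we obtain
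only a conditional result (Remark \ref{rem:pure}). We do not treat fermions or
gauge fields on the brane, nor what happens after a singularity.

Section \ref{sec:prelim} fixes notation for branes and for functions of
matrices. In Section \ref{sec:model} we define the model and derive the chain
rules, and in Section \ref{sec:energy} we prove convergence. Section
\ref{sec:data} constructs the initial data. Finally, Section \ref{sec:sympl}
deals with the special case of symplectic manifolds, where one gets an explicit
rate.

\section{Preliminaries}\label{sec:prelim}

\noindent We fix integers $d>p\geq3$ and set $k=\lceil p/2\rceil$ and
$m=d+2k-p$. Let $\Sigma$ be a closed oriented $p$-manifold with local coordinates
$\sigma^a$ and volume form $\rho$, and let $\avg$ denote the mean value with
respect to a volume form. For $x:\Sigma\to\reals^d$ with induced metric $g_{ab}$,
the brackets $\{x^{j_1},\ldots,x^{j_p}\}$ are the components of
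\begin{align*}
J=\rho^{-1}\,\partial_1x\wedge\cdots\wedge\partial_px,
\end{align*}
and $|J|^2=g/\rho^2$ where $g=\det(g_{ab})$. By a \emph{brane} we mean a smooth
family of embeddings $x_t:\Sigma\to\reals^d$, $0\leq t\leq T$, together with a
function $\zeta$, such that
\begin{align}\label{eq:brane}
\ddot x=\frac1\rho\,\partial_a\Big(\frac g\rho\,g^{ab}\partial_bx\Big),\qquad
\partial_a\zeta=\dot x\cdot\partial_ax,\qquad
\dot\zeta=\tfrac12\big(|\dot x|^2+|J|^2\big).
\end{align}
These are the light-cone equations for $(x^+,x^-,x)=(t,\zeta,x_t)$ to be a
timelike submanifold of vanishing mean curvature in the metric
$-2dx^+dx^-+|dx|^2$ (see \cite{Hop82,BSTT}). The first of them is the
Euler--Lagrange equation of $\int\frac12(|\dot x|^2-|J|^2)\rho$. Note that we
assume the projection to the transverse space $\reals^d$ to be embedded.

Let $\F=\reals+C_c^\infty(\reals^d)$. On the exterior algebra, $\iota_l$ denotes
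contraction with the basis vector $e_l$, and $E_{jl}=e_j\wedge\iota_l$ is the
derivation that replaces $e_l$ by $e_j$.

\begin{lemma}\label{lem:fields}
For every brane there are a vector field $u$, a $p$-vector field $\beta$ and a
map $\varphi$ on $\reals^d$, smooth in $t$ and with components in $\F$, such that
$u\circ x_t=\dot x_t$, $\beta\circ x_t=J$ and $\varphi\circ x_t=0$. With
$\D=\partial_t+u\cdot\nabla$ they satisfy
\begin{align}
&\D\varphi=0,\qquad \D\beta=\sum_{j,l}(\partial_lu^j)E_{jl}\beta,\label{eq:transport}\\
&\D u^j-F^j=\sum_ar^j_a\varphi^a,\qquad
F^j:=\sum_l\ip{\partial_l\beta}{E_{jl}\beta},\label{eq:force}
\end{align}
for some $r^j_a\in\F$. All derivatives of these functions are supported in a
fixed compact set.
\end{lemma}

\begin{proof}
Choose a compactly supported isotopy $\Phi_t$ of $\reals^d$ with
$\Phi_0=\mathrm{id}$ and $\Phi_t\circ x_0=x_t$, and let $u$ be its velocity field.
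Let $\beta_0$ be a compactly supported extension of $J$ at $t=0$. Let $\pi$ be
the nearest point projection onto $x_0(\Sigma)$, let $\chi$ be a cut-off function
in a tubular neighbourhood that equals $1$ near $x_0(\Sigma)$, and put
$\varphi_0(y)=\big(\chi(y)(y-\pi(y)),\,1-\chi(y)\big)$. Then
$\beta=(\Phi_t)_*\beta_0$ and $\varphi=\varphi_0\circ\Phi_t^{-1}$ have the stated
values on the brane and satisfy (\ref{eq:transport}).

Under a variation $v$ of $x$ one has
$\rho\,\delta J=\sum_a\partial_a(\partial_1x\wedge\cdots\wedge v\wedge\cdots\wedge\partial_px)$,
with $v$ in position $a$. Integration by parts gives
\begin{align*}
\delta\int\tfrac12|J|^2\rho=\int\ip{\beta(x)}{\delta J}\rho=-\int v\cdot F(x)\,\rho .
\end{align*}
Hence $\ddot x=F(x)$, so that $(\D u-F)\circ\Phi_t$ vanishes on $x_0(\Sigma)$. By
Taylor's formula in the normal directions, it is a combination of the components
of $\varphi_0$ with smooth compactly supported coefficients.
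\end{proof}

\noindent For odd $p$ we have $m=d+1$. In that case we replace $J$ and $\beta$ by
$J\wedge e_m$ and $\beta\wedge e_m$, set $u^m=\dot x^m=0$, and regard the elements
of $\F$ as independent of the last coordinate. Lemma \ref{lem:fields} remains
true. Thus, for every $p$, both $J$ and $\beta$ are from now on $2k$-vectors in
$\reals^m$. The indices $j,l,n$ run from $1$ to $m$, and $I$ runs over increasing
$2k$-tuples.

For $N\times N$ matrices let $\tau=\frac1N\operatorname{Tr}$ and
$\norm{A}_q=(\tau|A|^q)^{1/q}$. These norms increase with $q$ and obey H\"older's
inequality. For finite families we set $\norm{A}_q^q=\sum_\alpha\norm{A^\alpha}_q^q$
and $\ip AB=\sum_\alpha\tau(A^\alpha B^\alpha)$. Let $\X$ be the Euclidean space of
$m$-tuples of hermitian matrices. For $X\in\X$ and $0<\hbar\leq1$ we write
\begin{align*}
\hd_j=\frac1{\ii\hbar}[X^j,\,\cdot\,],\qquad C^{jl}=\hd_jX^l,\qquad G^{jln}=\hd_jC^{ln}.
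\end{align*}
If $f=c+\int\hat f(\xi)e^{\ii\xi\cdot y}d\xi$ belongs to $\F$, we define the
hermitian matrix
\begin{align*}
f(X)=c+\int_{\reals^d}\hat f(\xi)\,e^{\ii\xi\cdot X}d\xi ,
\end{align*}
and $Df[A]$ denotes its derivative with respect to $X$ in the direction $A$. The
letter $K$, and the constants in $O(\cdot)$, may depend on the brane and on the
functions from $\F$ involved, but never on $N$, $\hbar$, $X$ or $t$.

\begin{lemma}\label{lem:calculus}
For $f,h\in\F$ and $1\leq q\leq\infty$ one has
\begin{align}
&\norm{f(X)}_\infty\leq K,\qquad \norm{Df[A]}_q\leq K\norm A_q,\label{eq:c1}\\
&\norm{\hd_jf(X)}_q\leq K\norm C_q,\qquad
\norm{\hd_j\hd_lf(X)}_q\leq K\big(\norm G_q+\norm C_{2q}^2\big),\label{eq:c2}\\
&\norm{[f(X),C^{jl}]}_q+\Big\lVert\hd_jf(X)-\sum_n(\partial_nf)(X)C^{jn}\Big\rVert_q
\leq K\hbar\norm G_q,\label{eq:c3}\\
&\norm{f(X)h(X)-(fh)(X)}_2+\norm{Df[u(X)]-(u\cdot\nabla f)(X)}_2\leq K\hbar\norm C_2.\label{eq:c4}
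\end{align}
\end{lemma}

\begin{proof}
Duhamel's formula reads
\begin{align}\label{eq:duhamel}
Df[A]=\int\!\!\int_0^1\hat f(\xi)\,e^{\ii s\xi\cdot X}(\ii\xi\cdot A)\,e^{\ii(1-s)\xi\cdot X}\,ds\,d\xi .
\end{align}
The exponentials are unitary, which gives (\ref{eq:c1}). A second differentiation
gives $\norm{D^2f[A,B]}_q\leq K\norm A_{2q}\norm B_{2q}$. Every derivation $\delta$
of the matrix algebra satisfies $\delta f(X)=Df[\delta X]$. This yields
(\ref{eq:c2}), as well as $\norm{[f(X),B]}_q\leq K\sum_j\norm{[X^j,B]}_q$, and hence
the first part of (\ref{eq:c3}). Moving the last exponential in
(\ref{eq:duhamel}) to the left of $\xi\cdot A$ shows that
\begin{align*}
\Big\lVert Df[A]-\sum_n(\partial_nf)(X)A^n\Big\rVert_q\leq K\sum_{l,n}\norm{[X^l,A^n]}_q .
\end{align*}
With $A=\hd_jX$ this completes (\ref{eq:c3}). The bound on $f(X)h(X)-(fh)(X)$
follows from $\norm{e^{\ii A}e^{\ii B}-e^{\ii(A+B)}}_2\leq\frac12\norm{[A,B]}_2$, valid
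for hermitian $A,B$. Together with the last display for $A=u(X)$, and
(\ref{eq:c2}), it gives the rest of (\ref{eq:c4}).
\end{proof}

\section{Matrix formulation}\label{sec:model}

\noindent It is convenient to work in the ordinary tensor product of
$\Lambda\reals^m$ with the matrix algebra. To $A\in\X$ we associate
$\bA=\sum_je_jA^j$, and we put
\begin{align*}
\bC=\frac{\bX^2}{\ii\hbar}=\sum_{j<l}e_je_l\,C^{jl},\qquad \Theta=\frac{\bC^k}{k!}.
\end{align*}
The components of $\Theta$ are the hermitian matrices
\begin{align*}
\Theta^{j_1\cdots j_{2k}}=\frac1{k!\,(\ii\hbar)^k}\sum_{\pi\in S_{2k}}
\operatorname{sgn}(\pi)\,X^{j_{\pi(1)}}\cdots X^{j_{\pi(2k)}}.
\end{align*}

\begin{definition}\label{def:model}
With $|C|^2=\sum(C^{jl})^2$ and $|G|^2=\sum(G^{jln})^2$, the Hamiltonian on
$\X\times\X$ is
\begin{align*}
H=\tfrac12\norm P_2^2+V,\qquad V=\tfrac12\norm\Theta_2^2+\hbar^2R,\qquad
R=\tau\big(|C|^{4k}+|G|^{2k}\big).
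\end{align*}
\end{definition}

\noindent This polynomial is invariant under $U(N)$ and under Euclidean motions
of $\reals^m$. Since $V\geq0$, the solutions of $\dot X=P$, $\dot P=-\grad V$ exist
for all time. They preserve the Gauss constraint $\sum_j[X^j,P^j]=0$.

Since $\tau(A^n)\leq\tau(B^n)$ whenever $0\leq A\leq B$, one has
$\norm C_{4k}^{4k}+\norm G_{2k}^{2k}\leq KR$. As $(k+1)/4k\leq1/2$, it follows that
\begin{align}\label{eq:eps}
\hbar\norm C_2+\hbar\norm G_{2k}\norm C_{2k}^{k-1}\leq K\eps,\qquad
\eps:=\hbar\,(1+R)^{1/2}.
\end{align}
Let us now see how $\Theta$ and $R$ respond to a deformation of the ambient
space.

\begin{proposition}\label{prop:chain}
Let $U=u(X)$. For all $X,A\in\X$ it holds that
\begin{align}
&\Big\lVert D\Theta[U]-\sum_{j,n}(\partial_nu^j)(X)\,E_{jn}\Theta\Big\rVert_2\leq K\eps,\label{eq:chain1}\\
&\Big|\ip{\beta(X)}{D\Theta[A]}+\sum_{j,n,I}\tau\big(A^j\,(\partial_n\beta^I)(X)\,(E_{jn}\Theta)^I\big)\Big|
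\leq K\eps\norm A_2,\label{eq:chain2}\\
&|DR[U]|\leq KR.\label{eq:chain3}
\end{align}
\end{proposition}

\begin{proof}
We have
\begin{align*}
D\Theta[A]=\frac1{k!}\sum_{a+b=k-1}\bC^a\,D\bC[A]\,\bC^b,\qquad
D\bC[A]=\frac{\bX\bA+\bA\bX}{\ii\hbar}=\sum_{l,j}e_le_j\,\hd_lA^j .
\end{align*}
Two operations will be used: replacing $\hd_lf(X)$ by $\sum_n(\partial_nf)(X)C^{ln}$,
and moving a factor $f(X)$ past a component of $\bC$. Each of them produces a
product of one error term from (\ref{eq:c3}), of $k-1$ components of $\bC$ and of
bounded factors. By H\"older's inequality with $q=2k$ and (\ref{eq:eps}), this
product is $O(\eps)$ in $\norm\cdot_2$. If a component of $A$ is inserted
anywhere in it, the trace is $O(\eps\norm A_2)$. We write $\approx$ for equality
up to such terms. The components of $\bC$ are never commuted with each other.

Since $\iota_n\bC=\sum_le_lC^{nl}$, one has $\sum_le_le_jC^{ln}=E_{jn}\bC$. Therefore
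\begin{align*}
D\Theta[U]\approx\sum_{j,n}(\partial_nu^j)(X)\,\frac1{k!}\sum_{a+b=k-1}\bC^a(E_{jn}\bC)\bC^b,
\end{align*}
which is (\ref{eq:chain1}) because $E_{jn}$ is a derivation.

For (\ref{eq:chain2}), note that $\bX$ commutes with $\bC$. With the odd element
$\Omega=\frac1{k!}\sum_{a+b=k-1}\bC^a\bA\bC^b$ we thus have the exact identity
\begin{align*}
D\Theta[A]=\frac{\bX\Omega+\Omega\bX}{\ii\hbar}=\sum_le_l\,\hd_l\Omega .
\end{align*}
The trace of a commutator vanishes, and $\sum_lC^{ln}e_l=-\iota_n\bC$, so
\begin{align*}
\ip{\beta(X)}{D\Theta[A]}=-\sum_{l,I}\tau\big((\hd_l\beta^I(X))(e_l\Omega)^I\big)
\approx\sum_{n,I}\tau\big((\partial_n\beta^I)(X)\,((\iota_n\bC)\Omega)^I\big).
\end{align*}
In each term we move $\bA\bC^b$ to the front by cyclicity of the trace. This
changes the sign, since both $\bA\bC^b$ and $(\iota_n\bC)\bC^a$ are odd. Then we
move $(\partial_n\beta^I)(X)$ to the left of $\bC^b$. The components of $\bC$ now
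occur in the combination $\frac1{k!}\sum\bC^b(\iota_n\bC)\bC^a=\iota_n\Theta$, and
(\ref{eq:chain2}) follows.

Finally,
\begin{align*}
DC^{jl}[U]=\hd_jU^l-\hd_lU^j,\qquad
DG^{jln}[U]=\frac1{\ii\hbar}[U^j,C^{ln}]+\hd_jDC^{ln}[U].
\end{align*}
By (\ref{eq:c2}) and (\ref{eq:c3}) we get $\norm{DC[U]}_{4k}\leq KR^{1/4k}$ and
$\norm{DG[U]}_{2k}\leq KR^{1/2k}$. The function $R$ is a sum of traces of products
of $4k$ components of $C$ or of $2k$ components of $G$, so H\"older's inequality
gives (\ref{eq:chain3}).
\end{proof}

\section{The relative energy}\label{sec:energy}

\noindent We measure the distance from $(X,P)$ to the brane at time $t$ by
\begin{align*}
\E=\tfrac12\norm{P-U}_2^2+Q,\qquad
Q=\tfrac12\norm\Xi_2^2+\tfrac12\norm{\varphi(X)}_2^2+\hbar^2R,
\end{align*}
where $U=u(X)$ and $\Xi=\Theta-\beta(X)$. Observe that $\eps^2\leq Q+\hbar^2$. Below,
$\partial_t$ is taken at fixed $X$.

\begin{proposition}\label{prop:key}
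With $Z=\partial_tU+DU[U]+\grad(V-Q)$ it holds that
\begin{align*}
|\partial_tQ+DQ[U]|+\norm Z_2^2\leq K(Q+\hbar^2).
\end{align*}
\end{proposition}

\begin{proof}
By (\ref{eq:c4}), for each of the fields $f=u,\beta,\varphi$ one has
\begin{align}\label{eq:material}
\partial_tf(X)+Df[U]=(\D f)(X)+O(\eps)
\end{align}
in $\norm\cdot_2$. Combining this with (\ref{eq:transport}), (\ref{eq:c4}) and
(\ref{eq:chain1}) gives
\begin{align*}
\partial_t\Xi+D\Xi[U]=\sum_{j,n}(\partial_nu^j)(X)E_{jn}\Xi+O(\eps),\qquad
\partial_t\varphi(X)+D\varphi[U]=O(\eps).
\end{align*}
Together with (\ref{eq:chain3}), this proves the bound on $\partial_tQ+DQ[U]$.

Next, $V-Q=\ip\Theta{\beta(X)}-\frac12\norm{\beta(X)}_2^2-\frac12\norm{\varphi(X)}_2^2$, so
\begin{align*}
D(V-Q)[A]=\ip{\beta(X)}{D\Theta[A]}+\ip\Xi{D\beta[A]}-\ip{\varphi(X)}{D\varphi[A]}.
\end{align*}
The last two terms are $O(Q^{1/2}\norm A_2)$ by (\ref{eq:c1}). In the first we use
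(\ref{eq:chain2}), write $\Theta=\beta(X)+\Xi$ and apply (\ref{eq:c4}). The result
is $-\ip A{F(X)}+O((Q^{1/2}+\eps)\norm A_2)$. Hence, by (\ref{eq:material}),
\begin{align*}
Z=(\D u-F)(X)+O(Q^{1/2}+\eps).
\end{align*}
By (\ref{eq:force}) and (\ref{eq:c4}), the first term on the right is
$O(\norm{\varphi(X)}_2+\eps)$.
\end{proof}

\noindent We treat classical and quantum mechanics together. A \emph{classical
state} is a point $(X,P)$; we then set $\kappa=0$ and let $\ev\cdot$ denote the
value of a function at that point. A \emph{quantum state} is a unit vector
$\Psi\in L^2(\X)$ of finite energy. It evolves by $\ii\kappa\dot\Psi=H\Psi$, where
$\kappa>0$ is Planck's constant and $H=-\frac12\kappa^2\Delta+V$. This operator is
essentially self-adjoint on $C_c^\infty(\X)$, because $V$ is smooth and
non-negative \cite[Theorem X.28]{RS}. Now $\ev\cdot$ denotes the expectation
value, with $P=-\ii\kappa\grad$ and with symmetric ordering of terms linear in
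$P$. In particular,
\begin{align*}
\ev\E=\int\Big(\tfrac12|Y|^2+Q|\Psi|^2\Big)dX,\qquad Y=(-\ii\kappa\grad-U)\Psi .
\end{align*}

\begin{proposition}\label{prop:gronwall}
For every classical or quantum solution and $0\leq t\leq T$,
\begin{align*}
\ev\E(t)\leq K\big(\ev\E(0)+\hbar^2+\kappa^2N^4\big).
\end{align*}
\end{proposition}

\begin{proof}
For a classical solution, with $W=P-U$, one computes
\begin{align}\label{eq:dE}
\frac{d\E}{dt}=-\ip WZ-\ip W{DU[W]}+\partial_tQ+DQ[U].
\end{align}
By Proposition \ref{prop:key} and (\ref{eq:c1}) this is at most $K(\E+\hbar^2)$,
and Gr\"onwall's lemma applies.

In the quantum case, the quantities $w=|\Psi|^2$,
$\bj=\kappa\operatorname{Im}(\bar\Psi\grad\Psi)$ and
$S=\kappa^2\operatorname{Re}(\grad\bar\Psi\otimes\grad\Psi)$ satisfy
\begin{align*}
\partial_tw+\dv\bj=0,\qquad
\partial_t\bj+\dv S+w\grad V=\tfrac14\kappa^2\grad\Delta w .
\end{align*}
We differentiate
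$\ev\E=\ev H-\int\ip U\bj+\int(\frac12\norm U_2^2+Q-V)w$ and express $\bj$ and $S$
through $Y$ and $\Psi$. This gives the analogue of (\ref{eq:dE}),
\begin{align*}
\frac{d\ev\E}{dt}=\int\Big(&-\operatorname{Re}\ip{\bar\Psi Y}Z-\operatorname{Re}\ip{\bar Y}{DU[Y]}
+(\partial_tQ+DQ[U])\,w\\
&-\tfrac14\kappa^2\ip{\grad\dv U}{\grad w}\Big)dX,
\end{align*}
in which only the last term is new. An orthonormal basis $B_\alpha$ of the
hermitian matrices satisfies
$\sum_\alpha\tau(B_\alpha AB_\alpha A')=N^2\tau(A)\tau(A')$. So (\ref{eq:duhamel}) yields
\begin{align*}
\dv U=N^2\int\!\!\int_0^1\ii\xi\cdot\hat u(\xi)\,\tau(e^{\ii s\xi\cdot X})\,\tau(e^{\ii(1-s)\xi\cdot X})\,ds\,d\xi,
\end{align*}
whence $|\dv U|+\norm{\grad\dv U}_2\leq KN^2$. Since
$\kappa\grad w=-2\operatorname{Im}(\bar\Psi Y)$, we conclude that
\begin{align}\label{eq:dEq}
\frac{d\ev\E}{dt}\leq K\big(\ev\E+\hbar^2+\kappa^2N^4\big).
\end{align}

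It remains to justify this computation, for fixed $N,\hbar,\kappa$. The operator
$\E-H$ and its time derivatives are of first order with bounded coefficients,
apart from a potential bounded by a multiple of $1+V^{1/2}$. They therefore map
the form domain of $H$ continuously into $L^2$. If $\Psi(0)$ lies in the operator
domain, it follows that $\ev\E$ is differentiable, and that its derivative is a
quadratic form in $\Psi(t)$ that is continuous in the graph norm. The integrations
by parts above establish (\ref{eq:dEq}), as an inequality of quadratic forms, on
the core $C_c^\infty(\X)$, and hence on the whole operator domain. The integrated
inequality extends to the form domain by density.
\end{proof}

\noindent The following notion of convergence involves neither the auxiliary
fields $u,\beta,\varphi$ nor a parametrization of $\Sigma$.

\begin{definition}\label{def:conv}
A sequence of states, with $\hbar\to0$ and $\kappa N^2\to0$, \emph{converges to
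the brane at time $t$} if $\ev H\to\avg\frac12(|\dot x_t|^2+|J_t|^2)$ and if, for
all $f\in\F$,
\begin{align}
&\ev{\tau(f(X))}\to\avg f(x_t),\label{eq:mass}\\
&\ev{\tau(f(X)P^j)}\to\avg\big(f(x_t)\dot x_t^j\big),\qquad
\ev{\tau(f(X)\Theta^I)}\to\avg\big(f(x_t)J_t^I\big).\label{eq:currents}
\end{align}
\end{definition}

\begin{lemma}\label{lem:equiv}
A sequence of states, with $\hbar\to0$ and $\kappa N^2\to0$, converges to the
brane at time $t$ if and only if $\ev\E\to0$ and (\ref{eq:mass}) holds.
\end{lemma}

\begin{proof}
Under either hypothesis $\ev{\hbar^2R}$ is bounded, so that
$\ev{\hbar^2\norm C_2^2}\leq K\hbar^2\ev R^{1/2k}\to0$. By (\ref{eq:c4}),
\begin{align*}
\ev\E=\ev H-\ev{\ip UP}-\ev{\ip{\beta(X)}\Theta}
+\tfrac12\ev{\tau\big((|u|^2+|\beta|^2+|\varphi|^2)(X)\big)}+o(1).
\end{align*}
If the states converge, the right-hand side tends to zero. Conversely, if
$\ev\E\to0$, the Cauchy--Schwarz inequality allows us to replace $P$ by $u(X)$ and
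$\Theta$ by $\beta(X)$ in (\ref{eq:currents}). Then (\ref{eq:currents}) follows
from (\ref{eq:c4}) and (\ref{eq:mass}), and the displayed identity gives the
limit of $\ev H$.
\end{proof}

\begin{theorem}\label{thm:main}
If a sequence of classical or quantum solutions of the matrix model converges to
a brane at time $0$, then it converges to the brane at every time $t\in[0,T]$.
Moreover, every classical solution satisfies
\begin{align}\label{eq:lagr}
\sum_{j\leq d}\norm{X^j(t)-\Phi^j_t(X(0))}_2^2+\E(t)\leq K\big(\E(0)+\hbar^2\big),
\end{align}
where $\Phi_t$ is the flow of $u$ and $\Phi_t(X)=X+(\Phi_t-\mathrm{id})(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:equiv} and Proposition \ref{prop:gronwall}, $\ev\E\to0$
uniformly on $[0,T]$. Fix $s\in[0,T]$ and $f\in\F$, and put
$f_t=f\circ\Phi_s\circ\Phi_t^{-1}$, so that $\D f_t=0$. Along a classical solution,
(\ref{eq:c4}) gives
\begin{align}\label{eq:label}
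\frac d{dt}f_t(X)=Df_t[P-U]+O(\eps)=O\big((\E+\hbar^2)^{1/2}\big).
\end{align}
In the quantum case the continuity equation gives in the same way
$\frac d{dt}\ev{\tau(f_t(X))}=O((\ev\E+\hbar^2)^{1/2})$. Consequently
\begin{align*}
\ev{\tau(f(X))}(s)=\ev{\tau((f\circ\Phi_s)(X))}(0)+o(1)\to\avg f(\Phi_s\circ x_0)=\avg f(x_s),
\end{align*}
and Lemma \ref{lem:equiv} gives convergence at time $s$.

If $f$ is a coordinate function on $\reals^d$, then $f_t-f\in\F$ and
(\ref{eq:label}) still holds. Integrating it from $0$ to $s$ and using
Proposition \ref{prop:gronwall} proves (\ref{eq:lagr}).
\end{proof}

\begin{remark}\label{rem:pure}
If the term $\hbar^2R$ is deleted from both $V$ and $Q$, then $Z$ is unchanged,
and the same proof shows that classical solutions satisfy
\begin{align*}
\E(t)\leq K\Big(\E(0)+\hbar^2+\hbar^2\int_0^tR(X(s))\,ds\Big).
\end{align*}
So the model without this term also follows the brane, provided the last term
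tends to zero. We have not proved that it does.
\end{remark}

\section{Construction of initial data}\label{sec:data}

\noindent Theorem \ref{thm:main} is of use only if there are states that converge
to the brane at time $0$. Since $\Sigma$ need not be symplectic, we first trade it
for a torus. The topological step in the next proof is the idea taken from
\cite{Whi}.

\begin{proposition}\label{prop:torus}
Let $\K$ be a finite simplicial complex of dimension $2k\geq4$ whose top simplices
are oriented so that their sum is a cycle. Let each closed top simplex carry a
smooth positive volume form $\varrho$, with total volume $M$, and let
$y:\K\to\reals^m$ be Lipschitz. Give $\torus=(\reals/2\pi\mathbb Z)^{2k}$ the
constant volume form $\rho_\torus$ of total volume $M$. Then there are
trigonometric polynomials $z_\nu:\torus\to\reals^m$ such that
\begin{align}\label{eq:torus}
\avg f(z_\nu)\to\avg f(y),\qquad
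\avg|J_{z_\nu}-b(z_\nu)|^2\to\avg|J_y-b(y)|^2
\end{align}
for all bounded continuous functions $f$ and $2k$-vector fields $b$ on $\reals^m$.
Here $J_{z_\nu}$ and $J_y$ are formed with $\rho_\torus$ and $\varrho$ respectively.
\end{proposition}

\begin{proof}
Attach to $\K$ the cone over its $(2k-2)$-skeleton, and extend $y$ to a Lipschitz
map on the enlarged complex. The $(2k-1)$-skeleton $\mathcal L$ of this complex
is homotopy equivalent to $\K^{(2k-1)}/\K^{(2k-2)}$, which is a wedge of spheres of
dimension $2k-1\geq3$.

Choose disjoint closed affine simplices in $\torus$, one for each top simplex of
$\K$, and let $\psi$ map each of them affinely onto its partner, preserving
orientation. The closure $\torus'$ of their complement is a connected oriented
manifold with boundary. Since $\mathcal L$ is $(2k-2)$-connected, the only
obstruction to extending $\psi|_{\partial\torus'}$ to a map $\torus'\to\mathcal L$
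lies in
\begin{align*}
H^{2k}\big(\torus',\partial\torus';\pi_{2k-1}(\mathcal L)\big)
\cong\pi_{2k-1}(\mathcal L)\cong H_{2k-1}(\mathcal L),
\end{align*}
and it is the class $\psi_*[\partial\torus']$. This class vanishes because the top
simplices form a cycle. By relative simplicial approximation we may take the
extension to be piecewise linear, so that $y\circ\psi$ is Lipschitz on $\torus$.

On the chosen simplices define $a$ by $\psi^*\varrho=a\rho_\torus$ and put
$\tilde J=J_y\circ\psi$. On $\torus'$ put $a=0$ and $\tilde J=0$. Both are bounded,
and $\avg a=1$. As $\dim\mathcal L<2k$, we have $J_{y\circ\psi}=a\tilde J$ almost
everywhere on $\torus$. By mollifying $(a+\eta)/(1+\eta)$ and letting $\eta\to0$, we
obtain smooth positive functions $a_\nu$ with $\avg a_\nu=1$ such that both $a_\nu$
and $a^2/a_\nu$ tend to $a$ in $L^1$. By Moser's theorem \cite{Mos} there are
orientation preserving diffeomorphisms $h_\nu$ of $\torus$ with
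$h_\nu^*(a_\nu\rho_\torus)=\rho_\torus$. For $z_\nu=y\circ\psi\circ h_\nu$, a change of
variables gives $\avg f(z_\nu)=\avg(a_\nu f(y\circ\psi))$ and
\begin{align*}
\avg|J_{z_\nu}-b(z_\nu)|^2=\avg\Big(\frac{a^2}{a_\nu}|\tilde J|^2
-2a\ip{\tilde J}{b(y\circ\psi)}+a_\nu|b(y\circ\psi)|^2\Big).
\end{align*}
This proves (\ref{eq:torus}) for the Lipschitz maps $z_\nu$. The Fej\'er means of a
Lipschitz map converge uniformly, and their derivatives converge in every $L^q$
with $q<\infty$. We may therefore replace each $z_\nu$ by a Fej\'er mean of
sufficiently high order.
\end{proof}

\begin{theorem}\label{thm:data}
For every brane there is a sequence of classical states satisfying the Gauss
constraint, and a sequence of $U(N)$-invariant quantum states with
$\kappa=\hbar^4N^{-3}$, that converge to the brane at time $0$. For even $p$ one
can take $N=L^k$ and $(2\pi\hbar)^kN=\int_\Sigma\rho$, with $L=1,2,\ldots$.
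\end{theorem}

\begin{proof}
All fields are taken at $t=0$. By the second equation in (\ref{eq:brane}) there is
a function $\tilde\zeta\in\F$ with $\nabla\tilde\zeta\circ x_0=\dot x_0$; near the
brane one sets $\tilde\zeta(x_0+v)=\zeta+\dot x_0\cdot v$ for normal vectors $v$. For
a map $z$ into $\reals^m$ put
\begin{align*}
e(z)=\tfrac12\avg\big(|(\nabla\tilde\zeta-u)(z)|^2+|J_z-\beta(z)|^2+|\varphi(z)|^2\big).
\end{align*}

For even $p$, apply Proposition \ref{prop:torus} to a smooth triangulation of
$\Sigma$, with $y=x_0$ and $\varrho=\rho$. Then $e(y)=0$. For odd $p$, let $\K$
triangulate $\Sigma\times[-\ell,\ell]$ with a cone attached at each end. On the
cylinder take $y(\sigma,s)=(x_0(\sigma),s)$ and $\varrho=\rho\wedge ds$, so that
$J_y=J$ there. On the cones let the last component of $y$ be $\pm\ell$, and choose
the other components and $\varrho$ independently of $\ell$. Then $e(y)=O(1/\ell)$ and
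$\avg f(y)=\avg f(x_0)+O(1/\ell)$ for $f\in\F$, and we let $\ell\to\infty$. In both
cases we obtain a sequence of trigonometric polynomials $z$, on tori of some
volume $M$, with
\begin{align}\label{eq:zlimit}
e(z)\to0,\qquad \avg f(z)\to\avg f(x_0)\quad(f\in\F).
\end{align}

Fix one such $z$; until the last paragraph, constants may depend on it. Let
$N=L^k$ and $\hbar=M^{1/k}/(2\pi L)$, and let $\omega$ be the standard symplectic
form on $\mathbb Z^{2k}$. Tensor products of $k$ pairs of clock and shift matrices
give unitary matrices $W_r$, $r\in\mathbb Z^{2k}$, with
\begin{align*}
W_r^*=W_{-r},\qquad W_rW_{r'}=e^{-\ii\pi\omega(r,r')/L}\,W_{r+r'},\qquad
\tau(W_r)=0\ \text{ for }r\notin L\mathbb Z^{2k}.
\end{align*}
Define a linear map by $\T(e^{\ii r\cdot\sigma})=W_r$ and put $X_L=\T(z)$. As
$L\to\infty$, products become pointwise products, and commutators divided by
$\ii\hbar$ become Poisson brackets for
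$\{\sigma^{2a-1},\sigma^{2a}\}=(2\pi)^2M^{-1/k}$. The $k$th power of this constant
is $1/\rho_\torus$. Hence $C$, $G$ and $\Theta$ are images under $\T$ of
trigonometric polynomials of bounded degree with convergent coefficients, and for
$\Theta$ the limit is $J_z$. In particular $R$ stays bounded. The trace of any
product of components of $X_L$ and $\Theta$ converges to the mean of the
corresponding product of functions. Expanding the exponentials in power series
and using dominated convergence in $\xi$, we see that the same holds for products
containing factors $f(X_L)$.

As momentum we take $P(X)=(\nabla\tilde\zeta)(X)$. It satisfies the Gauss
constraint, since $[\xi\cdot X,e^{\ii\xi\cdot X}]=0$. For the states $(X_L,P(X_L))$ we
have shown that
\begin{align}\label{eq:Llimit}
\lim_{L\to\infty}\ev\E=e(z),\qquad \lim_{L\to\infty}\ev{\tau(f(X))}=\avg f(z).
\end{align}

We now construct quantum states with the same limits. In orthonormal coordinates
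on $\X$, consider the cube with centre $X_L$ and half-side $\hbar^3(mN^3)^{-1/2}$.
Its points are within $\hbar^3$ of $X_L$ in operator norm. On the cube, $C$ and $G$
therefore vary by $O(\hbar)$ in operator norm, and $\E(X,P(X))$ and $\tau(f(X))$
vary by $o(1)$. The normalized first Dirichlet eigenfunction $\alpha_0$ of the cube,
extended by zero, has $\int|\grad\alpha_0|^2\leq KN^5\hbar^{-6}$. Let $\alpha^2$ be
the average of $\alpha_0^2$ over $U(N)$. By the Cauchy--Schwarz inequality,
$\alpha\geq0$ obeys the same gradient bound. The state
\begin{align*}
\Psi=\alpha(X)\exp\big(\ii\,\tau(\tilde\zeta(X))/\kappa\big)
\end{align*}
is $U(N)$-invariant. Since $\grad\tau(\tilde\zeta(X))=P(X)$ by (\ref{eq:duhamel}),
\begin{align*}
\ev\E=\tfrac12\kappa^2\int|\grad\alpha|^2\,dX+\int\E(X,P(X))\,\alpha^2\,dX .
\end{align*}
The first term is $O(\hbar^2)$, so (\ref{eq:Llimit}) holds for these states too.

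Finally we combine (\ref{eq:zlimit}) and (\ref{eq:Llimit}) by a diagonal argument.
It suffices to test (\ref{eq:mass}) on a countable subset of $\F$ that is dense in
the norm $|c|+\norm{\hat f}_{L^1}$. For even $p$ the volume $M=\int_\Sigma\rho$ is
fixed, so one can use every $L$ and let $z$ change slowly with $L$. Lemma
\ref{lem:equiv} completes the proof.
\end{proof}

\section{Symplectic manifolds}\label{sec:sympl}

\noindent When $\Sigma$ can itself be regularized, the detour through the torus is
unnecessary. Let $p=2k$, and assume that $\Sigma$ has a Poisson bivector $\theta$
with $\theta^k/k!=\rho^{-1}\partial_1\wedge\cdots\wedge\partial_p$. Let $\T=\T_\hbar$ be
unital linear maps from $C^\infty(\Sigma)$ to matrices, sending real functions to
hermitian matrices, such that for some integer $r$ one has
$\norm{\T f}_\infty\leq K\norm f_{C^r}$ and
\begin{align}\label{eq:reg}
\norm{\T f\,\T h-\T(fh)}_\infty+\Big\lVert\frac{[\T f,\T h]}{\ii\hbar}-\T\{f,h\}\Big\rVert_\infty
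\leq K\hbar\norm f_{C^r}\norm h_{C^r}.
\end{align}
This is a quantitative form of the main axioms in \cite{AHH12}. On a projective
K\"ahler manifold the Berezin--Toeplitz maps satisfy (\ref{eq:reg}), with $N$ of
order $\hbar^{-k}$. The estimates for fixed $f,h$ are in \cite{BMS}, and uniformity
in $f,h$ follows from the Banach--Steinhaus theorem. By Moser's theorem and a
rescaling of $\theta$, this covers every brane for which $\Sigma$ is such a
manifold.

\begin{theorem}\label{thm:rate}
The classical solution with $X(0)=\T(x_0)$ and $P(0)=\T(\dot x_0)$ satisfies
\begin{align*}
\norm{X(t)-\T(x_t)}_2+\norm{P(t)-\T(\dot x_t)}_2\leq K\hbar\qquad(0\leq t\leq T).
\end{align*}
\end{theorem}

\begin{proof}
Let $x=x_t$. By (\ref{eq:reg}), the derivative in $s\in[0,1]$ of
$e^{-\ii s\xi\cdot\T x}\,\T(e^{\ii s\xi\cdot x})$ has norm at most
$K\hbar(1+|\xi|)^{r+1}$. Integrating in $s$, and then against $\hat f$, we get
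\begin{align}\label{eq:fT}
f(\T x)=\T(f\circ x)+O(\hbar)\qquad(f\in\F).
\end{align}
At $t=0$, (\ref{eq:reg}) gives $C^{jl}=\T\{x^j,x^l\}+O(\hbar)$ in operator norm, and
therefore $G=O(1)$ and $\Theta=\T(J)+O(\hbar)$. With (\ref{eq:fT}) this shows that
$\E(0)=O(\hbar^2)$. By (\ref{eq:lagr}) and (\ref{eq:fT}),
\begin{align*}
X(t)=\Phi_t(\T x_0)+O(\hbar)=\T(x_t)+O(\hbar)
\end{align*}
in $\norm\cdot_2$. Using (\ref{eq:lagr}) once more, together with (\ref{eq:c1}) and
(\ref{eq:fT}), we obtain
\begin{equation*}
P(t)=u(X(t))+O(\hbar)=u(\T x_t)+O(\hbar)=\T(\dot x_t)+O(\hbar).\qedhere
\end{equation*}
\end{proof}

\end{document}
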